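\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\hW}{\widehat W}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\ $\Box$\medskip}
\title{On optimal approximation of unimodular groups by finite quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
By theorems of Glebsky, Gordon and Rubio, the locally compact groups approximable by finite quasigroups are exactly the unimodular ones. Their construction comes with no estimate for the order of the quasigroup. We prove that the multiplication of a unimodular group can be rounded to a cancellative operation on any uniformly distributed set of points, with a loss of accuracy controlled by an absolute constant. Consequently, the least order of an approximating quasigroup matches the trivial volume bound up to a bounded change of scale. For a unimodular Lie group of dimension $d$ and accuracy $\eps$ it is of exact order $\eps^{-d}$. For a compact group with a bi-invariant metric we describe, up to an absolute factor in the accuracy, all finite subsets that carry an approximating quasigroup.
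\end{abstract}

\section{Introduction}

The approximation of locally compact groups by finite quasigroups (latin squares) was first studied by Glebsky and Gordon \cite{GG}. They showed that every locally compact group is approximable by finite left quasigroups, and that approximability by quasigroups forces unimodularity. They conjectured the converse of the last statement, and Glebsky, Gordon and Rubio \cite{GGR} proved it, sketching also an extension to loops. For discrete groups one can even use loops with the inverse property \cite{VZ}.

The one-sided and the two-sided constructions are of different quality. The left quasigroup of \cite{GG} is obtained from P.~Hall's theorem on a grid of the least possible size. The analogous step for latin squares would be a three-index version of Birkhoff's theorem on bistochastic matrices, and this is false \cite{GR}. To avoid the obstacle, the proof in \cite{GGR,GR} takes a rational solution of a large linear system and replaces each point of the grid by enough points to clear all denominators. No bound for the resulting order is given there.

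The same difficulty appears in additive combinatorics. Gowers and Long \cite{GL} round the multiplication of ${\rm SO}(3)$ to a $\delta$-net and get an operation that is cancellative, but only partially defined. Rounding to the nearest point gives an operation that is defined everywhere but, as Green points out \cite[Section 7]{Green}, is not cancellative.

In this paper we show that no additional points are needed: every uniformly distributed set in a unimodular group carries, on any given compact part, a cancellative operation close to the multiplication. This gives a two-sided version of \cite[Theorem 1]{GG} with control of the size, and a sharp quantitative form of the theorem of \cite{GGR}. The constants are absolute, so they depend neither on the dimension nor on the growth of the group. For example, for every $n$ the group ${\rm SO}(3)$ is approximated by a loop of order $n$ with error $O(n^{-1/3})$, and this rate cannot be improved. We do not try to optimize the constants, which are very large.

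From \cite{GGR} we borrow the first and the last step of the construction: a real three-index array obtained by integrating over the graph of the multiplication, and Hilton's method \cite{Hil} of turning an integral array into a latin square. The new part is the passage from the real array to an integral one with the same line sums. It uses the rounding method of Beck and Fiala \cite{BF}, the greedy construction of sparse graphs from \cite{ADDJS}, and the idea, familiar from the absorption method in combinatorics, of reserving in advance the material for a final correction.

\section{Formulation of the main results}

Let $G$ be a locally compact Hausdorff group and $\mu$ a left Haar measure on it. The word {\it neighborhood} always means a symmetric, open, relatively compact neighborhood of the unit. For $A,V\subseteq G$ we write $A^k$ for the set of products of $k$ elements of $A$, $\langle V\rangle$ for the subgroup generated by $V$, and
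$$
V^{[A]}=\bigcup_{g\in A}gVg^{-1}.
$$

A set with an operation $\odot$ is a {\it left quasigroup} if all the maps $y\mapsto x\odot y$ are bijective. It is a {\it quasigroup} if the maps $x\mapsto x\odot y$ are bijective too. A {\it loop} is a quasigroup with a unit. The next definition is that of \cite{GG}, with the finite system identified with its image in $G$.

\begin{Def}
Let $C\subseteq G$ be compact and let $U$ be a neighborhood. A finite set $H\subseteq G$ with an operation $\odot$ is a $(C,U)$-approximation of $G$ if $C\subseteq HU$, and $x\odot y\in xyU$ for all $x,y\in H$ with $x,y,xy\in C$. The least order of a quasigroup that is a $(C,U)$-approximation is denoted by $n(C,U)$.
\end{Def}

\begin{Def}
Let $V$ be a neighborhood and $\lambda>0$. A family $X$ of points of $G$ (repetitions are allowed) is $V$-uniform of weight $\lambda$ if there are Borel functions $\f_x\geq0$, $x\in X$, such that
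$$
\sum_{x\in X}\f_x=1,\qquad \int\f_x\,d\mu=\lambda,\qquad \f_x=0\ \mbox{ outside } xV.
$$
\end{Def}

Thus the Haar measure can be distributed equally among the points of $X$ by displacements in $V$. This is a version of the uniformly spread sets of Laczkovich \cite{Lac}. Clearly $XV=G$ and $|X\cap A|\leq\mu(AV)/\lambda$ for every $A\subseteq G$.

\begin{Th}\label{main}
There is an absolute constant $c$ with the following property. Let $G$ be unimodular, let $C\subseteq G$ be a symmetric compact set, and let $U,V$ be neighborhoods such that
\begin{equation}\label{scale}
\bigl(V^{[C^{32}]}\bigr)^{c}\subseteq U\subseteq C .
\end{equation}
Then for every $V$-uniform family $X$ there is a map $\odot:(X\cap C)\times(X\cap C)\to X$, injective in each variable, such that $x\odot y\in xyU$ for all $x,y\in X\cap C$. In particular, if $C=G$, then $(X,\odot)$ is a quasigroup.
\end{Th}

The proof is given in Section 5, after preparations in Sections 3 and 4. Given $U\subseteq C$, condition (\ref{scale}) holds for all sufficiently small $V$. If $V$ is invariant under conjugation, it reads $V^c\subseteq U$.

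\begin{Remark}
Conjugates cannot be left out of (\ref{scale}). Let $C=G=A_4$, let $U=V$ be a subgroup of order $2$, and let $X$ be a set of representatives of its six left cosets. Two distinct elements $x,x'\in X$ lie in the same coset of the Klein subgroup, so $x^{-1}x'$ is conjugate to the generator of $V$. Hence $xyV=x'yV$ for some $y\in X$, which forces $x\odot y=x'\odot y$.
\end{Remark}

\begin{Th}\label{order}
Let $G$ be a non-discrete unimodular group, let $C$ be a symmetric compact set, and let $U,V$ satisfy (\ref{scale}) with $8c+8$ in place of $c$. Then $G$ has a $(C,U)$-approximation by a quasigroup of order $n$
\begin{enumerate}
\item for every $n\geq4\mu(CU)/\mu(V)$, if $C\neq G$;
\item for every $n\geq\mu(G)/\mu(V)$ divisible by the index of $\langle V\rangle$, if $C=G$.
\end{enumerate}
In both cases
\begin{equation}\label{bounds}
\frac{\mu(C)}{\mu(U)}\leq n(C,U)\leq 5\,\frac{\mu(CU)}{\mu(V)}.
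\end{equation}
\end{Th}

Unimodularity is necessary here by \cite[Corollary 1]{GG}.

\begin{Cor}\label{lie}
Let $G$ be a unimodular Lie group of dimension $d\geq1$, let $C$ be a compact set with nonempty interior, and let $B_\eps$ be the open $\eps$-ball about the unit in a left-invariant Riemannian metric. Then $\eps^d\,n(C,B_\eps)$ stays between two positive constants as $\eps\to0$.
\end{Cor}

For compact groups Theorem~\ref{main} has a converse.

\begin{Th}\label{compact}
Let $G$ be a compact group whose topology is given by a bi-invariant metric, let $B_\eps$ be the open $\eps$-ball about the unit, and let $X\subseteq G$ be finite.
\begin{enumerate}
\item If some left quasigroup on $X$ is a $(G,B_\eps)$-approximation, then $X$ is $B_{2\eps}$-uniform.
\item If $X$ is $B_\eps$-uniform, then some loop on $X$ is a $(G,B_{5c\eps})$-approximation.
\end{enumerate}
\end{Th}

So every approximating left quasigroup can be replaced by a loop on the same set, at the cost of an absolute factor in the error.

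\begin{Cor}\label{everyn}
Let the group in Theorem~\ref{compact} be connected and nontrivial, let $\mu(G)=1$, and put $r_n=\inf\{\eps:\mu(B_\eps)\geq1/n\}$. For every $n\geq 1$ and every $\eps>40c\,r_n$ there is a $(G,B_\eps)$-approximation by a loop of order $n$. For $\eps<r_n$ there is no $(G,B_\eps)$-approximation of order $n$ at all.
\end{Cor}

Theorems~\ref{order} and \ref{compact} and their corollaries are derived in Section 6.

\section{Combinatorial lemmas}

We shall consider directed graphs in which finitely many vertices are declared {\it active}. For an active vertex $u$ let $[u]$ be the corresponding basis vector in the space of real functions on the active vertices. For an inactive vertex put $[u]=0$. A {\it chain} is a finitely supported real function on the arcs. The boundary $\partial$ is the linear map that sends an arc from $u$ to $u'$ to $[u']-[u]$. A walk from $u$ to $u'$, which may traverse arcs in either direction, defines an integral chain with boundary $[u']-[u]$. The {\it reduced graph} is obtained by identifying all inactive vertices, if there are any.

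The four lemmas of this section are variants of known facts. We prove them in the form that we need.

\begin{Lm}\label{flow}
If $f$ is a chain and $\partial f$ is integral, then there is an integral chain $f'$ with $\partial f'=\partial f$ and $\|f'-f\|_\infty<1$.
\end{Lm}

\begin{proof}
In the reduced graph the net flow of $f$ into every vertex is an integer, because these net flows sum to zero. So the arcs with non-integral values, if there are any, contain a cycle (possibly a loop). Push flow around this cycle until one of its values becomes an integer, and repeat.
\end{proof}

The next lemma is the argument of Beck and Fiala \cite{BF}.

\begin{Lm}\label{BF}
Let a finite set $\Omega$ be partitioned into blocks, and let a real function $w$ on $\Omega$ have an integral sum over each block. Let $A_\omega$, $\omega\in\Omega$, be vectors with $\|A_\omega\|_1\leq t$. Then one can round each $w(\omega)$ up or down to an integer $w(\omega)+u(\omega)$ so that $u$ has zero sum over each block and $\|\sum_\omega u(\omega)A_\omega\|_\infty\leq2t$.
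\end{Lm}

\begin{proof}
We change the values gradually, and freeze a value once it is an integer. Suppose that $m>0$ values are not frozen. A block that contains one of them contains at least two, so there are at most $m/2$ such blocks. Call a coordinate $i$ large if the sum of $|A_\omega(i)|$ over the unfrozen $\omega$ exceeds $2t$. There are fewer than $m/2$ large coordinates. Hence some nonzero change of the unfrozen values preserves all block sums and all large coordinates of $\sum w(\omega)A_\omega$. Move in this direction until one more value is frozen, and repeat. From the moment when a coordinate is not large, it changes by at most $2t$ in total.
\end{proof}

The following is a version of Hilton's theorem \cite{Hil} for partial squares, cf.\ \cite{GR}.

\begin{Lm}\label{hilton}
Let $p,q,z$ range over finite sets. Let $\{X_p\}$ and $\{Y_q\}$ be families of disjoint sets of sizes $a_p\geq1$ and $b_q\geq1$. Let nonnegative integers $M(p,q,z)$ satisfy
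$$
\sum_zM(p,q,z)=a_pb_q,\qquad\sum_qM(p,q,z)\leq a_p,\qquad\sum_pM(p,q,z)\leq b_q .
$$
Then there is a map $\odot$ on $\bigcup X_p\times\bigcup Y_q$, injective in each variable, such that $M(p,q,x\odot y)>0$ for $x\in X_p$, $y\in Y_q$.
\end{Lm}

\begin{proof}
We use K\"onig's theorem: the edges of a bipartite multigraph with degrees at most $k$ can be properly colored with $k$ colors.

Fix $q$, and join $p$ to $z$ by $M(p,q,z)$ edges. Split each $p$ into $a_p$ vertices of degree $b_q$, and color the edges properly by the elements of $Y_q$. Then each $y\in Y_q$ receives, for each $p$, a set $Z(p,y)$ of $a_p$ symbols $z$. These sets are disjoint for different $p$. A symbol $z$ belongs to $Z(p,y)$ for exactly $M(p,q,z)$ elements $y\in Y_q$.

Now fix $p$, and join every $y\in\bigcup Y_q$ to the elements of $Z(p,y)$. Each $y$ has degree $a_p$ and each $z$ has degree at most $a_p$. Color the edges properly by the elements of $X_p$, and let $x\odot y$ be the other end of the edge of color $x$ at $y$.
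\end{proof}

\begin{Lm}\label{tree}
On the vertex set of a connected locally finite graph there is a tree with degrees at most $3$ whose edges join vertices at distance at most $2$ in the graph.
\end{Lm}

\begin{proof}
Take a rooted spanning tree. For each vertex $u$ with children $u_1,\dots,u_m$, replace the edges $uu_i$ by the path $u,u_1,\dots,u_m$.
\end{proof}

\section{Choice of a word metric}

In this section $N$ is a unimodular group generated by a neighborhood $V$ with $\mu(V)\geq1$, $K\subseteq N$ is a symmetric compact set containing the unit, and
$$
\hW=V^{[K^{15}]} .
$$
We look for a generating set whose powers either leave $K^5$ quickly or grow slowly. This step is what makes our constants absolute.

\begin{Lm}\label{growth}
There are absolute positive integers $R$ and $c\geq400R$ with the following property. If $\hW^c\subseteq K$ and $\hW^c\neq N$, then there are a neighborhood $W$ and an integer $\ell\geq1$ such that
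$$
V^{[K^{10}]}\subseteq W\subseteq\hW,\qquad v:=\mu(W^R)\geq10^7\ell^2,
$$
and at least one of the following holds:
$$
{\rm(a)}\quad W^\ell\not\subseteq K^5;\qquad\qquad{\rm(b)}\quad\mu(W^{200R\ell})<2^\ell .
$$
\end{Lm}

\begin{proof}
We take $R$ large, and then $c$ large in terms of $R$. Any neighborhood $W$ between $V$ and $\hW$ generates $N$, and $W^c\neq N$. So there are elements $g_i$ of word length $3i$ with respect to $W$ for $0\leq 3i<R$. The sets $g_iW$ are disjoint, whence $\mu(W^R)\geq R/3$. Thus $v$ is as large as we wish, and the inequality $v\geq10^7\ell^2$ will follow from $\ell\leq v^{1/3}$.

Put $\hat v=\mu(\hW^R)$ and $\ell_0=\lfloor\hat v^{1/3}\rfloor$. If $\hW^{\ell_0}\not\subseteq K^5$, take $W=\hW$ and $\ell=\ell_0$. Otherwise $\hW^D\subseteq K^5$ for $D=\max(c,\ell_0)$, and we shall obtain (b). Put
$$
W_t=V^{[\hW^tK^{10}]},\qquad t=0,1,\dots,D .
$$
These neighborhoods increase with $t$ and lie in $\hW$. Conjugation by an element of $\hW^m$ maps $W_t$ into $W_{t+m}$.

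Let $h=5\cdot10^5R\lceil\hat v^{1/4}\rceil$. If $c$ is large enough in terms of $R$, then $D\geq h(6\log_2\hat v+1)$, whatever the value of $\hat v\geq1$. We may assume $R\geq5^5$, so the product $\prod_{i=0}^5\mu(W_t^{5^i})$ lies between $1$ and $\hat v^6$. Hence there is $t\leq D-h$ such that this product at most doubles when $t$ is replaced by $t+h$. Put $W=W_t$. Then
$$
\mu(W_{t+h}^{5^i})\leq2\mu(W^{5^i}),\qquad 0\leq i\leq5 .
$$
Since $1\leq\mu(W)\leq\mu(W^{5^5})\leq v$, there is $s\in\{1,5,\dots,5^4\}$ with $\mu(W^{5s})\leq v^{1/5}\mu(W^s)$.

We now use Ruzsa's covering argument. Let $F\subseteq W_{t+h}^{4s}$ be maximal such that the sets $fW^s$, $f\in F$, are disjoint. Then $d:=|F|\leq2v^{1/5}$ and $W_{t+h}^{4s}\subseteq FW^{2s}$. So the sets $E_j=W_j^{2s}$ satisfy $E_j^2\subseteq FE_j$ for $t\leq j\leq t+h$.

Let $k\geq2$ and $m=\lceil\lfloor k/2\rfloor/d\rceil$. We claim that
\begin{equation}\label{dietz}
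E_j^k\subseteq\bigcup_{f\in F}f^mE_{j+4sm}^{\,k-m}\qquad\mbox{if } t\leq j\leq t+h-4sm .
\end{equation}
The proof imitates Dietzmann's lemma on finite normal subsets. Write an element of $E_j^k$ as a product of $\lfloor k/2\rfloor$ factors from $E_j^2$ and at most one factor from $E_j$. Some $m$ of the double factors lie in one set $fE_j$. Move them to the left, keeping their order. This conjugates each of the other factors by an element of $\hW^{4sm}$. The product of the chosen factors is
$$
fb_1\cdots fb_m=f^mb_1'\cdots b_m',\qquad b_i\in E_j,\quad b_i'=f^{i-m}b_if^{m-i}\in E_{j+4sm}.
$$
Altogether $f^m$ is followed by $m+(k-2m)$ elements of $E_{j+4sm}$, and (\ref{dietz}) is proved.

Take $\ell=\lceil v^{1/4}\rceil\leq v^{1/3}$ and $k=200R\ell$. Starting from $E_t^k$, apply (\ref{dietz}) until the exponent becomes $1$. The index $j$ increases by less than $4sk\leq h$ in total, so all the steps are allowed. Each step multiplies the exponent by at most $1-1/(3d)$, so there are at most $3d\ln k$ steps. Therefore
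$$
\mu(W^k)\leq d^{\,3d\ln k}\mu(E_{t+h})\leq2v\,d^{\,3d\ln k}.
$$
As $R\leq3v$, we have $k\leq v^2$ for large $v$. Hence $\log_2\mu(W^k)=O(v^{1/5}\log^2v)$ with an absolute implied constant. This is less than $\ell$ when $R$, and with it $v$, is large.
\end{proof}

From now on $R$ and $c$ are the constants of Lemma~\ref{growth}.

\section{Proof of Theorem~\ref{main}}

We first reduce the theorem to the following statement.

\begin{Prop}\label{core}
Let $N,V,K,\hW$ be as in Section 4, with $\hW^c\subseteq K$. Let $X,Y,Z$ be $V$-uniform families of weight $1$ in $N$. Then there is a map $\odot:(X\cap K)\times(Y\cap K)\to Z$, injective in each variable, such that $x\odot y\in x\hW^cy$.
\end{Prop}

\noindent{\bf Deduction of Theorem~\ref{main}.} Normalize $\mu$ so that $X$ has weight $1$. Then $\mu(V)\geq1$. Put
$$
V_1=V^{[C]},\qquad N=\langle V_1\rangle,\qquad K=C^2\cap N,\qquad\hW=V_1^{[K^{15}]} .
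$$
The subgroup $N$ is open, hence unimodular. Since $\hW\subseteq V^{[C^{31}]}$, condition (\ref{scale}) gives $\hW^c\subseteq C\cap N\subseteq K$.

Choose a representative in $C$ for every left coset and every right coset of $N$ that meets $C$. Consider two such cosets $aN$ and $Nb$. The sets $aN$, $Nb$ and $aNb$ are invariant under right multiplication by $V$, because $V$ and $bVb^{-1}$ lie in $V_1$. So on each of these sets the functions $\f_x$ of the points $x$ in the set sum to $1$. As $\mu$ is bi-invariant, the families
$$
a^{-1}(X\cap aN),\qquad(X\cap Nb)b^{-1},\qquad a^{-1}(X\cap aNb)b^{-1}
$$
are $V_1$-uniform of weight $1$ in $N$. Apply Proposition~\ref{core} to them, with $V_1$ in place of $V$, and translate back. For $x\in X\cap C\cap aN$ and $y\in X\cap C\cap Nb$ we obtain $x\odot y\in X\cap aNb$, injective in each variable, with
$$
x\odot y\in x\hW^cy=xy\,(y^{-1}\hW y)^c\subseteq xyU .
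$$
For fixed $a$ the sets $aNb$ with different $b$ are disjoint, and the same holds with $a$ and $b$ interchanged. So the union of all these maps is injective in each variable. $\Box$

\medskip
The rest of the section proves Proposition~\ref{core}. If $\hW^c=N$, then $N$ is compact, $|X|=|Y|=|Z|=\mu(N)$, and any latin square will do. Otherwise fix $W,\ell,v$ as in Lemma~\ref{growth}. We shall use repeatedly that
\begin{equation}\label{basic}
V\subseteq W,\qquad W^{400R}\subseteq K,\qquad qV\subseteq Wq\ \mbox{ for } q\in K^{10}.
\end{equation}
The functions that belong to $X,Y,Z$ are denoted by $\f_x,\psi_y,\chi_z$.

We shall group the rows $x$ and the columns $y$ into classes and construct a real array with the line sums required in Lemma~\ref{hilton}. The row classes are made to overlap along the arcs of a sparse graph $\Sigma$. The overlaps produce large entries of the array, and these entries absorb all rounding errors.

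\medskip\noindent{\bf Classes of rows and columns.}
Let $|g|$ be the word length with respect to $W$. The {\it row distance} between $g$ and $g'$ is $|g^{-1}g'|$, and their {\it column distance} is $|g'g^{-1}|$. Let $P\subseteq N$ be a maximal set with pairwise row distances greater than $40R$. Let $Q\subseteq N$ be a maximal set with pairwise column distances greater than $4R$. A compact set contains only finitely many points of $P$ and $Q$.

Assign each $x\in X$ to a nearest $p\in P$ and each $y\in Y$ to a nearest $q\in Q$, in the respective distances. We get finite classes $X_p\subseteq pW^{40R}$ and $Y_q\subseteq W^{4R}q$ that contain $X\cap pW^{20R}$ and $Y\cap W^{2R}q$, respectively. Put
$$
\Phi_p=\sum_{x\in X_p}\f_x,\qquad\beta_q=\sum_{y\in Y_q}\psi_y,\qquad b_q=|Y_q|=\int\beta_q\,d\mu .
$$
By (\ref{basic}), $\Phi_p=1$ on $pW^{19R}$, and $\beta_q=1$ on $W^Rq$ if $q\in K^{10}$. Hence
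\begin{equation}\label{sizes}
|X_p|\geq v\ \mbox{ for all } p\in P,\qquad b_q\geq v\ \mbox{ for } q\in Q\cap K^{10}.
\end{equation}

We declare active the elements of $P\cap K^2$, $Q\cap K^2$ and $Z\cap K^5$. We need the following observation.
\begin{equation}\label{good}
\begin{array}{l}
\mbox{If } p\in K^3,\ z\in pW^{400R}qV^6,\mbox{ and } q \mbox{ or } z \mbox{ is active,}\\
\mbox{then } q\in K^{10}.
\end{array}
\end{equation}
This is clear for active $q$. For active $z$ we have $q\in W^{400R}p^{-1}zV^6\subseteq KK^3K^5K$.

\medskip\noindent{\bf A sparse graph on the row classes.}

\begin{Lm}\label{sigma}
There is a directed graph $\Sigma$ on $P\cap K^3$, without loops or multiple arcs, such that:
\begin{enumerate}
\item at most two arcs leave each vertex, and the ends of each arc are at row distance at most $100R$;
\item if $p$ is active and $p'\in P\cap pW^{300R}$, then $[p']-[p]=\partial\sigma$ for an integral chain $\sigma$ on $\Sigma$ such that $\|\sigma\|_1\leq30\ell$ and the ends of all arcs of $\sigma$ lie in $pW^{3000R\ell}$.
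\end{enumerate}
\end{Lm}

\begin{proof}
Let $\Gamma$ be the finite graph on $P\cap K^3$ in which distinct points at row distance at most $100R$ are adjacent.

Suppose that (a) holds, and take $g\in W^\ell\setminus K^5$. If $p$ is active, then $pg\notin K^3$, so the points of $P$ nearest to $pg$ are inactive. Go from $p$ to $pg$ in $\ell$ steps from $W$, and replace each point by a nearest point of $P$. Up to the first inactive point, which still lies in $K^3$, this is a walk in $\Gamma$. So every active vertex is at distance at most $\ell$ in $\Gamma$ from the set of inactive ones. Draw an arc from each active vertex to a neighbor that is closer to this set. Then $[p]$ is the boundary of a path of length at most $\ell$ ending at $p$. The same is true for $[p']$, unless $[p']=0$. This gives the lemma.

Suppose that (b) holds. Following \cite{ADDJS}, let $\Sigma$ be a maximal subgraph of $\Gamma$ without cycles of length at most $2\ell$. The ends of any edge of $\Gamma$ are then joined in $\Sigma$ by a path of length at most $2\ell$.

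Assume that all degrees in some nonempty subgraph of $\Sigma$ are at least $3$. The non-backtracking walks of length $\ell$ from one of its vertices $p$ have at least $2^\ell$ distinct ends $p''$. The sets $p''W$ are disjoint, have measure at least $1$ and lie in $pW^{200R\ell}$. This contradicts (b). So we can delete the vertices of $\Sigma$ one by one, each having degree at most $2$ when it is deleted. Direct every edge away from the end that is deleted first. This gives property 1.

For property 2, go from $p$ to $p'$ in $15$ steps of row length at most $20R$, and replace each point by a nearest point of $P$. These points lie in $pW^{340R}\subseteq K^3$, and consecutive ones are equal or adjacent in $\Gamma$. So $\Sigma$ contains a walk of length at most $30\ell$ from $p$ to $p'$.
\end{proof}

\noindent{\bf Graphs on the column classes and symbols.}
We regard a pair $\pi=(q,z)\in Q\times Z$ as an arc from $z$ to $q$ on the disjoint union of $Q$ and $Z$. Thus $\partial\pi=[q]-[z]$. For $p\in P\cap K^3$ let $\widetilde H_p$ be the graph formed by the pairs with
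$$
z\in pW^{9R}qV^6 ,
$$
and let $H_p$ be the set of its arcs that have an active end. The other arcs have zero boundary. So discarding them turns a walk in $\widetilde H_p$ into a chain on $H_p$ with the same boundary.

By (\ref{good}) and (\ref{basic}), every $(q,z)\in H_p$ satisfies $q\in K^{10}$ and $zq^{-1}\in pW^{10R}$. Therefore {\it the sets $H_p$ are finite and pairwise disjoint}.

\begin{Lm}\label{H}
\begin{enumerate}
\item If $p\in P\cap K^3$ and $z\in pW^{mR}qV^6$, then $[q]-[z]=\partial\eta$ for an integral chain $\eta$ on $H_p$ with $\|\eta\|_1\leq2m+1$.
\item There are linearly independent integral vectors $\tau_1,\dots,\tau_r$ with the following properties. Their linear span contains all vectors $[q]-[z]$. Every integral vector in this span is an integral combination of the $\tau_i$. For every $p\in P\cap K^3$ there are chains $\xi_{p,i}$ on $H_p$ such that $\partial\xi_{p,i}=\tau_i$ and $\sum_i|\xi_{p,i}(\pi)|\leq7$ for all $\pi$.
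\end{enumerate}
\end{Lm}

\begin{proof}
1) Choose $h_0=q,h_1,\dots,h_m$ with $h_{i+1}\in W^Rh_i$ and $z\in ph_mV^6$. Let $q_i\in Q$ be nearest to $h_i$. Choose $z_i\in Z\cap ph_iV$ for $i<m$, and put $z_m=z$. Then $q_0,z_0,q_1,z_1,\dots,q_m,z_m$ is a walk from $q$ to $z$ in $\widetilde H_p$. Since $W$ generates $N$, this also shows that $\widetilde H_p$ is connected.

2) Join points of $Q$ whose column distance is at most $8R+1$, and join $z,z'\in Z$ if $z'\in zV^3$. We get two locally finite graphs. They are connected, because $W^{4R}Q=ZV=N$ and $V$ generates $N$. Apply Lemma~\ref{tree} to both, and connect the two trees by one more edge. The resulting tree $T$ does not depend on $p$.

Given $p$, we replace every edge of $T$ by a path in $\widetilde H_p$. The ends of an edge $qq'$ are at column distance at most $18R$. So some $h$ is within $9R$ of both, and any $z\in Z\cap phV$ is their common neighbor in $\widetilde H_p$. For an edge $zz'$ we have $z'\in zV^6$, and a point of $Q$ nearest to $p^{-1}z$ is a common neighbor. For the connecting edge take any simple path. An arc $(q,z)$ is used by at most three edges at $q$, three edges at $z$, and the connecting edge.

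The reduced graph of $T$ is connected and has finitely many vertices. Choose a spanning tree in it, direct its edges, and let $\tau_i$ be their boundaries. Let $\xi_{p,i}$ be the chains of the corresponding paths. The $\tau_i$ are independent and span all differences of vertices, since they come from a spanning tree. The statement on integral combinations follows from Lemma~\ref{flow} and independence.
\end{proof}

For an arc $e$ of $\Sigma$ with tail $p$ we write $H_e=H_p$ and $\xi_{e,i}=\xi_{p,i}$. Each pair $\pi$ belongs to $H_e$ for at most two arcs $e$.

\medskip\noindent{\bf The real array.}
Put $\theta_p=\lfloor|X_p|/3\rfloor/|X_p|$. By (\ref{sizes}), $1/5\leq\theta_p\leq1/3$. Along every arc $p\to p'$ of $\Sigma$ we transfer from $p$ to $p'$ the function $\theta_p\Phi_p$, and also $\theta_p|X_p|$ of the elements of $X_p$. Two arcs leaving $p$ carry disjoint sets of elements. All transfers are made simultaneously. They turn $\Phi_p$ into a function $\alpha_p\geq0$ and $X_p$ into a class $X_p'\subseteq pW^{140R}$, and
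$$
\sum_p\alpha_p=1,\qquad\int\alpha_p\,d\mu=|X'_p|=:a_p,\qquad\alpha_p=0\ \mbox{ outside }pW^{141R}.
$$
Moreover, for every arc $p\to p'$ both $\alpha_p$ and $\alpha_{p'}$ are at least $1/5$ on $pW^{19R}$.

As in \cite{GGR}, define
$$
w(p,q,z)=\int\!\!\int\alpha_p(kh^{-1})\beta_q(h)\chi_z(k)\,d\mu(h)\,d\mu(k),\qquad p\in P,\ q\in Q,\ z\in Z .
$$
The measure $\mu$ is invariant under translations on both sides and under inversion. So Fubini's theorem gives
\begin{equation}\label{lines}
\sum_zw(p,q,z)=a_pb_q,\qquad\sum_qw(p,q,z)=a_p,\qquad\sum_pw(p,q,z)=b_q .
\end{equation}
Since $\beta_q$ vanishes outside $W^{4R}qV$,
\begin{equation}\label{supp}
w(p,q,z)>0\ \Longrightarrow\ z\in pW^{145R}qV^2 .
\end{equation}
Finally,
\begin{equation}\label{heavy}
w(p,\pi)\geq v/5\quad\mbox{if $p$ is an end of an arc $e$ of $\Sigma$ and }\pi\in H_e .
\end{equation}
Indeed, let $p_0$ be the tail of $e$ and $\pi=(q,z)$, so that $q\in K^{10}$. If $\beta_q(h)\chi_z(k)>0$, then $h\in W^{4R+1}q$ and $k\in p_0W^{9R+7}q$ by (\ref{basic}). Thus $kh^{-1}\in p_0W^{19R}$ and $\alpha_p(kh^{-1})\geq1/5$. Hence $w(p,\pi)\geq b_q/5\geq v/5$.

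\medskip\noindent{\bf Rounding.}

\begin{Lm}\label{round}
There is an array $M\geq0$ on $P\times Q\times Z$ that vanishes wherever $w$ does and has the following properties for all active $p,q,z$: the number $M(p,q,z)$ is an integer, and the three sums in (\ref{lines}), taken over all of $Z$, $Q$ and $P$, are the same for $M$ as for $w$.
\end{Lm}

\begin{proof}
For a finitely supported array $u$ put
$$
\Delta u=\sum_{p,\pi}u(p,\pi)\,[p]\otimes\partial\pi .
$$
The coordinates of $\Delta u$ are the sums $\sum_zu(p,q,z)$ with $p,q$ active, and the sums $-\sum_qu(p,q,z)$ with $p,z$ active.

A {\it correction} is a system $f=(f_e)$ indexed by the arcs of $\Sigma$, where $f_e$ is a chain on $H_e$. We regard it as a vector with coordinates $f_e(\pi)$. It defines the array
$$
Lf(p,\pi)=\sum_{e\ {\rm enters}\ p}f_e(\pi)-\sum_{e\ {\rm leaves}\ p}f_e(\pi).
$$
This array is supported on the entries listed in (\ref{heavy}), and
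\begin{equation}\label{L}
\sum_pLf(p,\pi)=0,\qquad\|Lf\|_\infty\leq2\|f\|_\infty,\qquad\Delta Lf=\sum_e\partial e\otimes\partial f_e .
\end{equation}

{\it Step 1: a rounding whose error is matched by a small real correction.} Let $\Pi$ be the set of pairs $\pi=(q,z)$ that have an active end and satisfy $w(p_\pi,\pi)>0$ for some active $p_\pi$. Fix such a $p_\pi$ for each $\pi\in\Pi$. By (\ref{supp}) and (\ref{good}), $q\in K^{10}$ for these pairs, and $\Pi$ is finite. Put
$$
\Omega=\{(p,\pi):\ p\in P,\ \pi\in\Pi,\ w(p,\pi)>0\}.
$$
If $(p,\pi)\in\Omega$, then both $p$ and $p_\pi$ are within row distance $145R+2$ of $zq^{-1}$. So $p\in p_\pi W^{300R}$, and $\Omega$ is finite.

For $(p,\pi)\in\Omega$ take the chain $\sigma$ of Lemma~\ref{sigma} with $\partial\sigma=[p]-[p_\pi]$. If $e$ is an arc of $\sigma$ with tail $p_0$, then $z\in p_0W^{3145R\ell}qV^2$. So Lemma~\ref{H}(1) gives a chain $\eta_e$ on $H_e$ with $\partial\eta_e=\partial\pi$ and $\|\eta_e\|_1\leq7000\ell$. The correction $A_{p,\pi}=(\sigma(e)\eta_e)_e$ satisfies
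$$
\Delta LA_{p,\pi}=([p]-[p_\pi])\otimes\partial\pi,\qquad\|A_{p,\pi}\|_1\leq210000\,\ell^2 .
$$
Apply Lemma~\ref{BF} to $w$ on $\Omega$ and to these vectors, with one block for each $\pi\in\Pi$. The block sums are the integers $b_q$. Extend the resulting function $u$ by zero, and put $f=\sum_\Omega u(p,\pi)A_{p,\pi}$. Then $\sum_pu(p,\pi)=0$ for all $\pi$, and therefore
$$
\Delta Lf=\Delta u,\qquad\|f\|_\infty\leq420000\,\ell^2 .
$$
The array $w+u$ is nonnegative. Its entry at $(p,\pi)$ is an integer whenever $p$ is active and $\pi$ has an active end, since such an entry either belongs to $\Omega$ or is zero. Together with (\ref{lines}) this shows that $\Delta u$ is integral.

{\it Step 2: making the correction integral.} By Lemma~\ref{H}(2) we can write $\partial f_e=\sum_i\gamma_i(e)\tau_i$. Each $\gamma_i$ is a chain on $\Sigma$, and by (\ref{L})
$$
\Delta u=\sum_i\partial\gamma_i\otimes\tau_i .
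$$
For every active $p$ the vector $\sum_i(\partial\gamma_i)(p)\tau_i$ is integral, so its coefficients are integers. Thus all $\partial\gamma_i$ are integral. Lemma~\ref{flow} gives integral chains $\gamma_i'$ on $\Sigma$ with $\partial\gamma'_i=\partial\gamma_i$ and $\|\gamma_i'-\gamma_i\|_\infty<1$. The chain
$$
f_e+\sum_i\bigl(\gamma_i'(e)-\gamma_i(e)\bigr)\xi_{e,i}
$$
on $H_e$ differs from $f_e$ by at most $7$ on each arc. Its boundary $\sum_i\gamma'_i(e)\tau_i$ is integral. Round it by Lemma~\ref{flow} to an integral chain $f'_e$ on $H_e$ with the same boundary. Then
$$
\Delta Lf'=\sum_i\partial\gamma'_i\otimes\tau_i=\Delta u,\qquad
\|Lf'\|_\infty\leq2(420000\,\ell^2+8)\leq10^6\ell^2 .
$$

{\it Step 3.} Put $M=w+u-Lf'$. Its entries with active $p,q,z$ are integers. The required line sums are preserved, because $\Delta(u-Lf')=0$ and $\sum_p(u-Lf')(p,\pi)=0$. At every entry where $Lf'\neq0$ we have, by (\ref{heavy}),
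$$
w+u\geq v/5-1\geq2\cdot10^6\ell^2-1\geq\|Lf'\|_\infty .
$$
So $M\geq0$. Both $u$ and $Lf'$ vanish wherever $w$ does, and hence so does $M$.
\end{proof}

\noindent{\bf End of the proof of Proposition~\ref{core}.} If $p,q$ are active and $M(p,q,z)>0$, then $z\in pW^{145R+2}q\subseteq K^5$ by (\ref{supp}) and (\ref{basic}), so $z$ is active. Hence the restriction of $M$ to active $p,q,z$ satisfies the conditions of Lemma~\ref{hilton} for the classes $X_p'$ and $Y_q$. By (\ref{basic}), the active classes cover $X\cap K$ and $Y\cap K$. For $x\in X'_p$ and $y\in Y_q$ the map given by that lemma satisfies
$$
x\odot y\in pW^{145R+2}q\subseteq xW^{140R}W^{145R+2}W^{4R}y\subseteq x\hW^cy .\quad\Box
$$

\section{Proofs of Theorems~\ref{order} and \ref{compact}}

We need uniform sets of a prescribed weight. The next lemma is a quantitative substitute for the partitions into sets of equal measure used in \cite{GGR}.

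\begin{Lm}\label{exist}
Let $G$ be non-discrete, let $V$ be a neighborhood, and let $0<\lambda\leq\mu(V)$. If $\langle V\rangle$ is compact, assume that $\mu(\langle V\rangle)/\lambda$ is an integer. Then $G$ contains a $V^8$-uniform family of weight $\lambda$ without repetitions.
\end{Lm}

\begin{proof}
Normalize $\mu$ so that $\lambda=1$. It suffices to construct the family in $N=\langle V\rangle$ and translate it to the other left cosets. Let $F\subseteq N$ be maximal such that the sets $fV$, $f\in F$, are disjoint. Then $F$ is at most countable, and $N$ has a Borel partition into sets $E_f$ with $fV\subseteq E_f\subseteq fV^2$. In particular $\mu(E_f)\geq1$. The graph on $F$ in which $f,f'$ are adjacent if $f'\in fV^5$ is connected and locally finite. Take a rooted spanning tree in it.

If a vertex other than the root has finitely many descendants, let its successor be its parent. If a vertex has infinitely many descendants, let its successor be a child with the same property. The successor map has no cycles, and each vertex has finitely many iterated predecessors. So we can treat every vertex after its predecessors.

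At the start $f$ holds the function ${\bf 1}_{E_f}$. When $f$ is treated, let $\theta$ be the fractional part of the integral of the function that it then holds, and pass $\theta{\bf 1}_{E_f}/\mu(E_f)$ to its successor. In the end each $f$ holds a nonnegative function $\Psi_f$ that vanishes outside $fV^7$, and $m_f=\int\Psi_f\,d\mu$ is a positive integer. For the root of a finite tree, which has no successor, this follows because $\mu(N)$ is an integer. Choose $m_f$ distinct points $x$ in the infinite set $fV$, and put $\f_x=\Psi_f/m_f$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{order}.} Put $U_1=(V^{[C^{32}]})^{8c}$. Then $U_1V^8\subseteq U$, and (\ref{scale}) holds with $V^8,U_1$ in place of $V,U$.

Let $C=G$. Lemma~\ref{exist} with $\lambda=\mu(G)/n$ gives a $V^8$-uniform set of $n$ points. Theorem~\ref{main} turns it into the required quasigroup.

Let $C\neq G$. There is $\lambda$ with $\mu(V)/2\leq\lambda\leq\mu(V)$ that satisfies the condition of Lemma~\ref{exist}. Let $X$ be the corresponding set, and put $X_1=X\cap CU_1$. Then $C\subseteq X_1U$ and $|X_1|\leq2\mu(CU)/\mu(V)$. Take the map of Theorem~\ref{main}, and keep only the products $x\odot y$ with $x,y,xy\in C$. They lie in $X_1$, so we get a partial latin square on $X_1$. By Evans' theorem \cite{Ev}, a partial latin square of order $m$ on $m$ symbols extends to a latin square of any order $n\geq2m$. Identify the new elements with distinct points of the infinite set $G\setminus(C\cup X_1)$. The result is a $(C,U)$-approximation.

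The lower bound in (\ref{bounds}) follows from $C\subseteq HU$. The upper bound follows from statements 1 and 2, since $\mu(CU)\geq\mu(V)$ and, for compact $G$, the index of $\langle V\rangle$ is at most $\mu(G)/\mu(V)$. $\Box$

\medskip\noindent{\bf Proof of Corollary~\ref{lie}.} The measure $\mu(B_\eps)$ is of exact order $\eps^d$, which gives the lower bound. For the upper bound we may enlarge $C$ to a symmetric compact set that contains the unit in its interior. Conjugations by elements of $C^{32}$ have a common Lipschitz constant. So for small $\eps$ Theorem~\ref{order} applies with $U=B_\eps$ and $V=B_{\kappa\eps}$, where $\kappa>0$ does not depend on $\eps$. $\Box$

\medskip\noindent{\bf Proof of Theorem~\ref{compact}.} Denote the metric by $\rho$, and let $\mu(G)=1$ and $|X|=n$.

1) Choose a Borel map $s:G\to X$ with $\rho(s(g),g)<\eps$, and put
$$
\f_z(k)=\frac1n\,\bigl|\{y\in X:\ s(ky^{-1})\odot y=z\}\bigr|,\qquad z\in X,\ k\in G .
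$$
These functions sum to $1$, and $\f_z(k)>0$ implies $\rho(z,k)<2\eps$. Substituting $k=gy$ in the term that corresponds to $y$, we get
$$
\int\f_z\,d\mu=\frac1n\int\bigl|\{y\in X:\ s(g)\odot y=z\}\bigr|\,d\mu(g)=\frac1n .
$$

2) Theorem~\ref{main} with $C=G$, $V=B_\eps$ and $U=B_{c\eps}$ gives a quasigroup $(X,\odot)$ with $\rho(x\odot y,xy)<c\eps$. Choose $u\in X\cap B_\eps$ and pass to the principal isotope defined by
$$
(x\odot u)*(u\odot y)=x\odot y .
$$
It is a loop with the unit $u\odot u$. Both $\rho(x\odot u,x)$ and $\rho(u\odot y,y)$ are less than $2c\eps$. Hence $\rho(a*b,ab)<5c\eps$ for all $a,b\in X$. $\Box$

\medskip\noindent{\bf Proof of Corollary~\ref{everyn}.} Let $\delta=\eps/(40c)>r_n$. Since $G$ is connected, $\langle B_\delta\rangle=G$. Lemma~\ref{exist} with $\lambda=1/n$ gives a $B_{8\delta}$-uniform set of $n$ points, and Theorem~\ref{compact}(2) applies to it. If $\eps<r_n$, then $n\mu(B_\eps)<1$, so $n$ balls of radius $\eps$ cannot cover $G$. $\Box$

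\end{document}
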